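# Global solutions, exponential relaxation and the classical limit for the nonlocal quantum drift-diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions of the nonlocal quantum drift-diffusion model of Degond, Méhats and Ringhofer on the torus. The initial datum is an arbitrary probability measure and the external potential is only bounded. The dimension is arbitrary, or at most three with Poisson coupling. The solutions converge exponentially to equilibrium, at a rate that stays positive as $\hbar\to0$. We also prove the classical limit. Global existence was previously known only in one dimension and near equilibrium.

## 1. Introduction

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$, $\hbar>0$, $\kappa\ge0$ and $V\in L^\infty(\mathbb T;\mathbb R)$. The quantum drift-diffusion model of [DMR] is

$$
\partial_tn=\operatorname{div}(n\nabla\mu),\qquad \mu=A+V+\kappa U[n],\qquad n(x)=e^{\hbar^2\Delta+A}(x,x).\tag{1}
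$$

Here $n$ is a probability density, and $U[n]$ is the mean-zero solution of $-\Delta U=n-1$. The last relation in (1) is a nonlocal inverse problem that determines $A$ from $n$.

**Standing assumption.** If $\kappa=0$, then $d\ge1$ is arbitrary and all terms containing $U$ are omitted. If $\kappa>0$, then $d\le3$.

### Previous results

The inverse problem was studied by Méhats and Pinaud [MP] and by Duboscq and Pinaud [DP]. Gallego and Méhats [GM] solved a time-discrete version of (1). To my knowledge, the best results on the evolution itself are the following.

* Pinaud [P] proved global existence and exponential convergence for $d=1$ and data close to equilibrium.
* Matthes and Rott [MR2] treated $d=1$, $V=0$, $\kappa=0$ and positive data of finite Fisher information. Their solution exists as long as it stays strictly positive.

Both arguments need a positive lower bound on $n$. Global existence for large data was open even for $d=1$, and existence was open for $d\ge2$. I know of no earlier proof of the limit $\hbar\to0$ for (1).

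### Method

In [MR1], Matthes and Rott solve the local sixth-order equation given by the $\hbar^4$ coefficient in the expansion of (1). They treat it as a Wasserstein gradient flow and obtain compactness from the dissipation of its energy *along the heat flow*. By the flow interchange principle [GST, MMS], this is also the dissipation of the Boltzmann entropy along the equation.

We apply this idea to the unexpanded model, where the dissipation is $\int\nabla n\cdot\nabla\mu$. We prove two lower bounds for it, neither involving $\inf n$.

1. Up to a constant, it controls two derivatives of the square root of the density operator (Proposition 6). This lets us pass to the limit in the inverse problem in the presence of vacuum.
2. Its main part $\int\nabla n\cdot\nabla A$ dominates the Fisher information of $n$, for every $\hbar$ (Lemma 4). This gives a global logarithmic Sobolev inequality and bounds that are uniform in $\hbar$.

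## 2. Results

A *state* is an operator $\rho=\sum_k\lambda_k|e_k\rangle\langle e_k|\ge0$ on $L^2(\mathbb T)$ with trace one. Its density and kinetic energy are
$$n_\rho=\sum\lambda_k|e_k|^2,\qquad K(\rho)=\sum\lambda_k\|\nabla e_k\|_2^2 .$$
For real $A\in L^\infty$, put $Z_A=\operatorname{Tr}e^{\hbar^2\Delta+A}$, $\rho_A=Z_A^{-1}e^{\hbar^2\Delta+A}$ and $n_A=n_{\rho_A}$. On states with $K<\infty$, define the strictly convex functionals
$$
F(\rho)=\hbar^2K(\rho)+\operatorname{Tr}\rho\log\rho+\log Z_0,\qquad
E(\rho)=F(\rho)+\int Vn_\rho+\frac\kappa2\int|\nabla U[n_\rho]|^2 .
$$

If $\sqrt n\in H^1$, then $F$ has a unique minimizer $\rho[n]$ among the states of density $n$. This is the *quantum Maxwellian*. Set $\mathcal F(n)=F(\rho[n])$ and $\mathcal E(n)=E(\rho[n])$, and set both to $+\infty$ on all other probability measures. The functional $E$ has a unique minimizer $\rho_\infty$, and we write $\mathcal E_\infty=E(\rho_\infty)$. These minimizers exist by Lemma 1 below. We also use
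$$
\mathcal H(n)=\int n\log n,\qquad I(n)=4\int|\nabla\sqrt n|^2,\qquad X(n)=\big\|\Delta\sqrt{\rho[n]}\big\|_{HS},
$$
and the relative entropy $S(\rho|\sigma)=\operatorname{Tr}\rho(\log\rho-\log\sigma)$.

**Definition.** Let $n$ be a probability density with $\sqrt n\in H^1$, and let $\Omega=\{n>0\}$. We call $n$ *representable* if $X(n)<\infty$ and there are a real $A\in L^2(\Omega,n\,dx)$ and an orthonormal basis $(e_k)$ of $L^2(\Omega)\subset L^2(\mathbb T)$ such that
$$
e_k\in H^2(\mathbb T),\qquad(-\hbar^2\Delta-A)e_k=\varepsilon_ke_k\ \text{ a.e. in }\Omega,\qquad\rho[n]=\sum_ke^{-\varepsilon_k}|e_k\rangle\langle e_k| .
$$

Thus $\rho[n]=e^{\hbar^2\Delta+A}$ on $L^2(\Omega)$. This is the last relation in (1), with $A=-\infty$ on the vacuum. The eigenvalue equations determine $A$ uniquely on $\Omega$.

For representable $n$, the flux $J[n]=n\nabla\mu=\nabla(n\mu)-\mu\nabla n$ is a well-defined distribution. For smooth vector fields $b$,
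$$
\langle J[n],b\rangle=-\int_\Omega\sqrt n\,\mu\,\big(\sqrt n\operatorname{div}b+2b\cdot\nabla\sqrt n\big).\tag{2}
$$
The dissipation is
$$D(n)=\sup_b\Big\{2\langle J[n],b\rangle-\int n|b|^2\Big\}=\int\frac{|J[n]|^2}{n}.$$

Unless stated otherwise, constants $c,C>0$ depend only on $d,\hbar,\kappa,\|V\|_\infty$.

**Theorem A (global existence).** For every probability measure $n^{\rm in}$ on $\mathbb T$ there is a curve $(n(t))_{t\ge0}$ of probability measures with $n(0)=n^{\rm in}$ and $W_2(n(t),n(s))\le C|t-s|^{1/4}$, which has the following properties.

(a) $n(t)$ is representable for a.e. $t$. The functions $X(n)^3$, $\|\sqrt nA\|_2^3$ and $D(n)$ are locally integrable on $(0,\infty)$.

(b) For every $\zeta\in C_c^\infty((0,\infty)\times\mathbb T)$,
$$\int_0^\infty\!\!\int n\,\partial_t\zeta\,dx\,dt=\int_0^\infty\langle J[n],\nabla\zeta\rangle\,dt .$$

(c) $\mathcal E(n(t))-\mathcal E_\infty\le Ct^{-1/2}$ for all $t>0$. For $s=0$ and for a.e. $s>0$,
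$$\mathcal E(n(t))+\int_s^tD(n(r))\,dr\le\mathcal E(n(s))\qquad\text{for all }t>s.$$

(d) $\int_0^TX(n(t))^2\,dt\le C\big(T+\mathcal H(n^{\rm in})\big)$ for all $T>0$.

These solutions are limits of the minimizing movement scheme of Section 7. In Theorems B and C, "solution" means any such limit. Put
$$c_\hbar=\frac1{8\pi^2}+\frac{\hbar^2}4 .$$

**Theorem B (logarithmic Sobolev inequality and relaxation).**

(a) In every dimension, if $A,B\in L^\infty$ and $A-B$ is Lipschitz, then
$$S(\rho_A|\rho_B)\le c_\hbar\,e^{\operatorname{osc}B}\int n_A|\nabla(A-B)|^2 .$$

(b) There is $\lambda\ge c(d,\kappa,\operatorname{osc}V)/(1+\hbar^2)$ such that every solution satisfies, for $t>0$,
$$\tfrac12\|\rho[n(t)]-\rho_\infty\|_{\rm tr}^2\le\mathcal E(n(t))-\mathcal E_\infty\le e^{-\lambda t}\big(\mathcal E(n^{\rm in})-\mathcal E_\infty\big).$$
For $t\ge1$ the middle term is at most $Ce^{-\lambda t}$, whatever the initial measure. If $\kappa=0$, one can take $\lambda=e^{-\operatorname{osc}V}/c_\hbar$.

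(c) If $V$ is constant, then $\mathcal H(n(t))\le e^{-8\pi^2t}\mathcal H(n^{\rm in})$ for all $\hbar$ and $\kappa$.

**Theorem C (classical limit).** Let $V$ be Lipschitz, $\sqrt{n^{\rm in}}\in H^1$ and $T>0$. For $0<\hbar\le1$, let $n^\hbar$ be a solution with datum $n^{\rm in}$. Every sequence $\hbar\to0$ has a subsequence along which $n^\hbar$ converges in $L^1((0,T)\times\mathbb T)$ to a weak solution of
$$\partial_tn=\Delta n+\operatorname{div}\big(n\nabla(V+\kappa U[n])\big),\qquad n(0)=n^{\rm in}.$$
If $\kappa=0$, the limit is unique and, with $C_T$ independent of $\hbar$,
$$\|n^\hbar-n\|_{L^{(d+2)/(d+1)}((0,T)\times\mathbb T)}\le C_T\hbar .$$

We do not claim uniqueness or strict positivity of solutions of (1).

## 3. The free energy

The first lemma collects standard facts; compare [MP].

**Lemma 1.** For every state with $K(\rho)<\infty$,
$$I(n_\rho)\le4K(\rho),\qquad\operatorname{Tr}\rho\log^2\rho\le C(1+K(\rho)),\qquad cK(\rho)-C\le E(\rho)\le C(1+K(\rho)).$$
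The sets $\{K\le M\}$ are compact in trace norm. On them, $K$ is lower semicontinuous, while $F-\hbar^2K$ and $E-\hbar^2K$ are continuous. In particular, $\mathcal E$ is weakly lower semicontinuous.

*Proof.* The first bound is Cauchy–Schwarz. Order the eigenvalues of $\rho$ decreasingly. The min-max principle gives $\sum_{k\ge1}k^{2/d}\lambda_k\le C(1+K)$. If $\lambda_k\ge k^{-4}$, then $\log^2\lambda_k\le Ck^{2/d}$. Otherwise $\lambda_k\log^2\lambda_k\le Ck^{-2}$. This proves the second bound. It also gives
$$\sum_{k\ge N}\lambda_k|\log\lambda_k|\le C(1+K)N^{-1/d},$$
so the entropy is continuous on $\{K\le M\}$.

Compactness of this set and lower semicontinuity of $K$ follow by truncation in Fourier space. If $d\le3$, the densities of states in this set are bounded in $L^3$. Trace-norm convergence therefore implies convergence of $n_\rho$ in $L^2$ and of $U[n_\rho]$ in $H^2\subset L^\infty$.

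The bounds on $E$ follow from $|\operatorname{Tr}\rho\log\rho|\le C\sqrt{1+K}$ and $\int|\nabla U|^2\le\|U\|_\infty\le C\|n_\rho\|_2\le C(1+K)$. ∎

For $A\in L^\infty$ and $K(\sigma)<\infty$, the Gibbs identity and the quantum Pinsker inequality read
$$
F(\sigma)-\int An_\sigma+\log\frac{Z_A}{Z_0}=S(\sigma|\rho_A)\ge\tfrac12\|\sigma-\rho_A\|_{\rm tr}^2 .\tag{3}
$$
In particular, $\rho[n_A]=\rho_A$. For two states of finite energy, (3) with the potential $B=-V-\kappa U[n_\rho]$ gives
$$
E(\sigma)-E(\rho)=S(\sigma|\rho_B)-S(\rho|\rho_B)+\frac\kappa2\|\nabla U[n_\sigma]-\nabla U[n_\rho]\|_2^2 .\tag{4}
$$
Take $\rho=\rho_\infty$ and $\sigma=(1-s)\rho+s\rho_B$. By convexity, $0\le-sS(\rho|\rho_B)+O(s^2)$ as $s\downarrow0$. Hence
$$
\rho_\infty=\rho_{-V-\kappa U[n_{\rho_\infty}]},\qquad E(\sigma)-\mathcal E_\infty\ge\tfrac12\|\sigma-\rho_\infty\|_{\rm tr}^2 .\tag{5}
$$

**Lemma 2.** If $\sqrt n\in H^1$, then $0\le\mathcal F(n)\le\mathcal H(n)+\frac{\hbar^2}4I(n)\le c_\hbar I(n)$.

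*Proof.* Nonnegativity is (3) with $A=0$. Let $\gamma=e^{\hbar^2\Delta}/Z_0$, so that $F(\gamma)=0$, and let $\sigma=\sqrt n\,\gamma\sqrt n$. Expanding $\gamma$ in plane waves gives $n_\sigma=n$ and $K(\sigma)=K(\gamma)+\frac14I(n)$.

We use the Kato–Seiler–Simon inequality
$$\|f(x)g(-i\nabla)\|_{\mathfrak S_p}\le\|f\|_{L^p}\|g\|_{\ell^p},\qquad p\ge2,$$
which follows by interpolation between $p=2$ and $p=\infty$ [S2, Ch. 4]. It gives $\operatorname{Tr}\sigma^q\le(\int n^q)\operatorname{Tr}\gamma^q$ for $q\ge1$, with equality at $q=1$. By Sobolev embedding, the right side is finite for $q$ near $1$. Taking right derivatives at $q=1$,
$$\operatorname{Tr}\sigma\log\sigma\le\mathcal H(n)+\operatorname{Tr}\gamma\log\gamma .$$
This proves the middle inequality. The last one is the classical logarithmic Sobolev inequality $8\pi^2\mathcal H\le I$ on $\mathbb T$, which follows from [W] by tensorization. ∎

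The next lemma needs no lower bound on the densities. It corrects the density of a state by a multiplication operator, a device also used in [DP].

**Lemma 3.** If $\sqrt{n_j}\to\sqrt n$ in $H^1$, then $\limsup\mathcal F(n_j)\le\mathcal F(n)$.

*Proof.* A function $\Phi=(\phi_k)\in H^1(\mathbb T;\ell^2)$ of unit $L^2$ norm defines the state $\sum|\phi_k\rangle\langle\phi_k|$. This state has density $|\Phi|^2$ and kinetic energy $\|\nabla\Phi\|_2^2$. It depends continuously on $\Phi\in L^2$ in trace norm. Let $\Phi$ represent $\rho[n]$.

Put $v_j=\sqrt{n_j}$ and $v=\sqrt n$. Choose positive $\delta_j\to0$ so that $r_j=(v_j-v)/\delta_j\to0$ in $H^1$. Add two components to $\Phi$ and set
$$\Phi_j=(\Phi,r_j,\delta_j),\qquad w_j=|\Phi_j|\ge\delta_j,\qquad f_j=\Phi_j/w_j .$$
Since $v_j=v+\delta_jr_j$, we have $v_j^2\le(1+\delta_j^2)w_j^2$. Since $|f_j|=1$, we have $|\nabla\Phi_j|^2=|\nabla w_j|^2+w_j^2|\nabla f_j|^2$.

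The state $\sigma_j$ defined by $v_jf_j$ has density $n_j$, and
$$
K(\sigma_j)=\int\big(|\nabla v_j|^2+v_j^2|\nabla f_j|^2\big)\le\|\nabla v_j\|_2^2+(1+\delta_j^2)\big(\|\nabla\Phi_j\|_2^2-\|\nabla w_j\|_2^2\big).
$$
Now $w_j\to v$ in $L^2$, so $\liminf\|\nabla w_j\|_2\ge\|\nabla v\|_2$. Thus $\limsup K(\sigma_j)\le K(\rho[n])$. Also $|v_jf_j-\Phi_j|=|v_j-w_j|\to0$ in $L^2$, so $\sigma_j\to\rho[n]$ in trace norm. Lemma 1 gives $\limsup F(\sigma_j)\le\mathcal F(n)$. ∎

Call a density *tame* if it equals $n_A$, where $A\in L^\infty$, $Z_A=1$, and $\mu=A+V+\kappa U[n_A]$ is Lipschitz. A tame density $n$ is bounded above and below by positive constants, by (7) below. It is representable, with $J[n]=n\nabla\mu$ and $D(n)=\int n|\nabla\mu|^2$. Moreover $U[n]\in C^1$, so $A+V$ is Lipschitz.

We will twice use the following elementary identity. If $H=-\hbar^2\Delta-A$ with $A\in L^\infty$, $He=\varepsilon e$, and $f$ is real and smooth, then
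$$
\langle fe,(H-\varepsilon)fe\rangle=\hbar^2\int|\nabla f|^2|e|^2 .\tag{6}
$$

## 4. Brownian loops and the logarithmic Sobolev inequality

Let $\omega_s=\omega_0+\beta_s$ for $s\in[0,1]$. Here $\omega_0$ is uniform on $\mathbb T$, and $\beta$ is an independent bridge on $\mathbb T$ from $0$ to $0$ for the generator $\hbar^2\Delta$. The finite-dimensional densities of $\omega$ are cyclic products of heat kernels divided by $Z_0$. Its law is therefore invariant under shifts of $s$ modulo $1$.

For bounded functions $f$ and $A$, write
$$\bar f=\int_0^1f(\omega_s)\,ds,\qquad q_A=\frac{e^{\bar A}}{\mathbb Ee^{\bar A}},\qquad\mathbb E_A[\,\cdot\,]=\mathbb E[q_A\,\cdot\,].$$
The Feynman–Kac formula [S1] gives $Z_A=Z_0\,\mathbb Ee^{\bar A}$ and
$$\mathbb E_A[f(\omega_0)g(\omega_s)]=\operatorname{Tr}(\rho_A^{1-s}g\rho_A^sf).$$
Under $\mathbb E_A$ the loop is still stationary, and each $\omega_s$ has density $n_A$. In particular,
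$$
q_A\le e^{\operatorname{osc}(A-B)}q_B,\qquad n_A\le e^{\operatorname{osc}(A-B)}n_B .\tag{7}
$$
By (3),
$$
S(\rho_A|\rho_B)=\int(A-B)n_A-\log\frac{Z_A}{Z_B}=\mathbb E\Big[q_A\log\frac{q_A}{q_B}\Big].\tag{8}
$$
For $B=0$, this quantity equals $\mathcal F(n_A)$.

**Lemma 4.** Let $A$ be Lipschitz and $n=n_A$. Then $n$ is Lipschitz and
$$
I(n)\le\int\nabla n\cdot\nabla A\le\int n|\nabla A|^2 .\tag{9}
$$
Moreover, for every smooth vector field $b$,
$$
\Big|\int b\cdot(n\nabla A-\nabla n)\Big|\le\hbar\,\|\nabla b\|_{L^2(n)}\|\nabla A\|_{L^2(n)} .\tag{10}
$$

*Proof.* Up to a constant factor, $n(x)=\mathbb E\exp\int_0^1A(x+\beta_s)\,ds$, which is Lipschitz. For $0<s<1$ the variable $\beta_s$ has a density. So we may differentiate under the expectation, by Rademacher's theorem and dominated convergence. With $Y=\overline{\nabla A}$, this gives
$$\nabla\log n(\omega_0)=\mathbb E_A[Y\mid\omega_0].$$
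Since $Y$ is invariant under time shifts, stationarity gives
$$\int\nabla n\cdot\nabla A=\mathbb E_A[Y\cdot\nabla A(\omega_0)]=\mathbb E_A|Y|^2 .$$
Both inequalities in (9) now follow from Jensen's inequality.

In the same way, $\int b\cdot\nabla n=\mathbb E_A[b(\omega_0)\cdot Y]=\mathbb E_A[\bar b\cdot\nabla A(\omega_0)]$. So the integral in (10) equals
$$\mathbb E_A\big[(b(\omega_0)-\bar b)\cdot\nabla A(\omega_0)\big].$$
Normalize $Z_A=1$, so that $\rho_A=e^{-H}$ has eigenvalues $\lambda_k=e^{-\varepsilon_k}$. For real smooth $f$, the inequality $1-e^{-x}\le x$ and (6) give
$$
\tfrac12\mathbb E_A|f(\omega_s)-f(\omega_0)|^2=\sum_k\lambda_k\big\langle fe_k,(1-e^{-s(H-\varepsilon_k)})fe_k\big\rangle\le s\hbar^2\int n|\nabla f|^2 .
$$
Integrating in $s$ yields $\mathbb E_A|b(\omega_0)-\bar b|^2\le\hbar^2\int n|\nabla b|^2$. Cauchy–Schwarz gives (10). ∎

**Proof of Theorem B(a).** Put $\mu=A-B$. For $B=0$, Lemma 2 and (9) give
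$$\mathcal F(n_\mu)\le c_\hbar I(n_\mu)\le c_\hbar\int n_\mu|\nabla\mu|^2,$$
which is the claim.

For general $B$, we use the Holley–Stroock argument [HS] on loop space. Let $g=e^{\bar\mu}$, so that $q_A=gq_B/\mathbb E_Bg$. By (8), the claim is equivalent to
$$
\inf_{a>0}\mathbb E_B\Big[g\log\frac ga-g+a\Big]\le c_\hbar e^{\operatorname{osc}B}\,\mathbb E_B\big[g\,|\nabla\mu(\omega_0)|^2\big].
$$
We have just proved this for $B=0$ and the same $g$. Both integrands are nonnegative, and $\operatorname{ess\,sup}q_B\le e^{\operatorname{osc}B}\operatorname{ess\,inf}q_B$. The general case follows. ∎

**Proposition 5.** With $\lambda$ as in Theorem B(b), every tame density satisfies $\lambda(\mathcal E(n)-\mathcal E_\infty)\le D(n)$.

*Proof.* Here constants depend only on $d,\kappa,\operatorname{osc}V$. Let $B=-V-\kappa U[n]$, so that $A-B=\mu$. By (4) and Theorem B(a),
$$
\mathcal E(n)-\mathcal E_\infty\le S(\rho_A|\rho_B)\le c_\hbar e^{\operatorname{osc}B}D(n).\tag{11}
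$$
This settles the case $\kappa=0$.

Let $\kappa>0$, $\theta=e^{\operatorname{osc}V}$ and $m=n_{A+V}$. By (7), $\theta^{-1}n\le m\le\theta n$. Apply (9) to the Lipschitz potential $A+V=\mu-\kappa U[n]$:
$$
I(m)\le\int\nabla m\cdot\nabla\mu-\kappa\int m(n-1)\le\tfrac12I(m)+\tfrac\theta2D(n)+\kappa-\tfrac\kappa\theta\|n\|_2^2 .
$$
Thus $I(m)+\|n\|_2^2\le C(1+D(n))$.

If $D(n)\le1$, then $\|U[n]\|_\infty\le C$, and (11) gives the claim.

If $D(n)>1$, we use $q_A\le\theta q_{A+V}$, (8) and Lemma 2:
$$
\mathcal F(n)=\mathbb E[q_A\log q_A]\le\log\theta+\theta\,\mathbb E[q_{A+V}\log_+q_{A+V}]\le\log\theta+\theta\big(1+c_\hbar I(m)\big).
$$
Also $\int Vn-\mathcal E_\infty\le\operatorname{osc}V$ and $\|\nabla U[n]\|_2^2\le C\|n\|_2^2$. Hence $\mathcal E(n)-\mathcal E_\infty\le C(1+\hbar^2)D(n)$. ∎

## 5. The second-order estimate

**Proposition 6.** Every tame density satisfies
$$
cX(n)^2\le\int\nabla n\cdot\nabla\mu+C,\qquad X(n)^3\le C(1+D(n)),\qquad(\mathcal E(n)-\mathcal E_\infty)^3\le CD(n).\tag{12}
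$$
Every representable density satisfies $\|\sqrt nA\|_2\le C(1+X(n))$.

*Proof.* **Step 1: a scalar inequality.** We recall an estimate from the theory of the fourth-order Derrida–Lebowitz–Speer–Spohn equation [GST, JM]. Let $\psi\in H^2(\mathbb T)$ be bounded above and below by positive constants. Put
$$a=\Delta\psi,\qquad N=\frac{\nabla\psi\otimes\nabla\psi}\psi,\qquad p=\operatorname{tr}N=|N|,\qquad M=\nabla^2\psi-N .$$
We claim that
$$
\int a(a+p)=\|M\|_2^2\ge c_d\big(\|a\|_2^2+\|p\|_2^2\big),\tag{13}
$$
where $c_d>0$ depends only on $d$.

Since $H^2\cap L^\infty\subset W^{1,4}$, mollification reduces the claim to smooth $\psi$. Integrating $\operatorname{div}(p\nabla\psi)$ gives
$$0=\int(2\nabla^2\psi:N+ap-p^2)=\int(2M:N+p\operatorname{tr}M+2p^2).$$
The first equality, together with $\int|\nabla^2\psi|^2=\int a^2$, proves the identity in (13). The second gives $2\|p\|_2\le(2+\sqrt d)\|M\|_2$. Since $a=\operatorname{tr}M+p$, the inequality in (13) follows.

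**Step 2: application to the columns of $\sqrt\rho$.** Let $H=-\hbar^2\Delta-A$, $\rho=e^{-H}$, $\Psi=e^{-H/2}$ and $G=H\Psi$. We identify Hilbert–Schmidt operators with their kernels. By Feynman–Kac, $\Psi(x,y)$ is real, symmetric, and bounded above and below by positive constants. Moreover $n(x)=\int\Psi(x,y)^2dy$. Cauchy–Schwarz and Lemma 1 give
$$
K(\rho)\le X(n),\qquad\|G\|_{HS}^2=\operatorname{Tr}\rho\log^2\rho\le C(1+X(n)).\tag{14}
$$

For a.e. $y$, the function $\psi=\Psi(\cdot,y)$ lies in $H^2$ and satisfies $-A\psi=\hbar^2a+g$, where $g=G(\cdot,y)$. Since $\Delta(\psi^2)=2\psi(a+p)$, (13) and Young's inequality give
$$
\int\nabla(\psi^2)\cdot\nabla(A+V)=2\int(\hbar^2a+g-V\psi)(a+p)\ge c\|\Delta\psi\|_2^2-C\|g-V\psi\|_2^2 .
$$
Integrate in $y$, and add $\kappa\int\nabla n\cdot\nabla U[n]=\kappa\|n-1\|_2^2\ge0$. By (14),
$$\int\nabla n\cdot\nabla\mu\ge cX^2-C(1+X).$$
This proves the first bound in (12).

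**Step 3: consequences.** The second bound follows from the first, because
$$\int\nabla n\cdot\nabla\mu\le\sqrt{I(n)D(n)}\le2\sqrt{XD}.$$
By Lemma 1 and (14), it implies $(\mathcal E-\mathcal E_\infty)^3\le C(1+D)$. This gives the third bound when $D\ge1$. When $D\le1$, the third bound follows from Proposition 5.

Finally, let $n$ be representable. The eigenvalue equations give
$$\|\sqrt nA\|_2=\Big(\sum_ke^{-\varepsilon_k}\|Ae_k\|_{L^2(\Omega)}^2\Big)^{1/2}\le\hbar^2X+\big(\operatorname{Tr}\rho[n]\log^2\rho[n]\big)^{1/2}\le C(1+X).\qquad∎$$

## 6. Stability of the inverse problem

**Proposition 7.** Let $n_j$ be tame, with $\sup_jX(n_j)<\infty$ and $n_j\rightharpoonup n$ as measures. Then $n$ is representable, and
$$\sqrt{\rho[n_j]}\to\sqrt{\rho[n]}\ \text{ in }H^1(\mathbb T\times\mathbb T),\qquad\mathcal E(n_j)\to\mathcal E(n),\qquad J[n_j]\to J[n]\ \text{ in }\mathcal D'.$$
Moreover $X(n)\le\liminf X(n_j)$ and $D(n)\le\liminf D(n_j)$.

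By (12), the hypothesis on $X$ holds whenever $\sup_jD(n_j)<\infty$.

*Proof.* The asserted limits are determined by $n$, so we may pass to subsequences freely. Let $\rho_j=\rho[n_j]=e^{-H_j}$, with $H_j=-\hbar^2\Delta-A_j$. Put $\Psi_j=\sqrt{\rho_j}$ and $v_j=\sqrt{n_j}$.

**Step 1: compactness.** The kernels $\Psi_j$ are symmetric, so they are bounded in $H^2(\mathbb T\times\mathbb T)$. Along a subsequence, $\Psi_j\to\Psi$ weakly in $H^2$ and strongly in $H^1$. The operator $\Psi$ is nonnegative, and $\rho_j\to\rho:=\Psi^2$ in trace norm. Hence $n_\rho=n$. Also $K(\rho_j)\to K(\rho)$, so $F(\rho_j)\to F(\rho)$ and $E(\rho_j)\to E(\rho)$ by Lemma 1.

We claim that $v_j\to v:=\sqrt n$ in $H^1$. View $\Psi_j$ as a function of $x$ with values in $L^2_y$, so that $v_j=|\Psi_j|$. We may assume that $\Psi_j$ and $\nabla_x\Psi_j$ converge for a.e. $x$, with a majorant in $L^2$. On $\Omega=\{v>0\}$,
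$$\nabla v_j=\langle\Psi_j,\nabla_x\Psi_j\rangle/v_j\to\nabla v\quad\text{a.e.}$$
Off $\Omega$, both $\nabla_x\Psi$ and $\nabla v$ vanish a.e. Since $|\nabla v_j|\le|\nabla_x\Psi_j|$ everywhere, dominated convergence proves the claim.

**Step 2: the limit is the quantum Maxwellian.** By Lemma 3,
$$F(\rho)=\lim\mathcal F(n_j)\le\mathcal F(n).$$
Hence $\rho=\rho[n]$. This proves the assertions about $\sqrt{\rho[n_j]}$, $\mathcal E$ and $X$.

**Step 3: the range of $\rho$ is dense in $L^2(\Omega)$.** Let $P$ be the projection onto the closure of the range of $\rho$. Let $f$ be real and smooth. From $1-\rho_j^s\le sH_j$, identity (6), and $H_j\ge0$, we get
$$
0\le\operatorname{Tr}\big(\rho_jf(1-\rho_j^s)f\big)\le s\big(\|f\|_\infty^2\,|\operatorname{Tr}\rho_j\log\rho_j|+\hbar^2\|\nabla f\|_\infty^2\big).
$$
The last bracket is bounded in $j$. For fixed $s>0$, we have $\rho_j^s\to\rho^s$ in operator norm. As $s\downarrow0$, $\rho^s\to P$ strongly. Taking these two limits in turn gives $\operatorname{Tr}(\rho f(1-P)f)=0$, that is, $(1-P)fP=0$.

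So $P$ commutes with multiplication by every smooth function. It is therefore multiplication by the indicator function of a set. The eigenfunctions of $\rho$ with positive eigenvalues form a basis of the range of $P$, so this set is $\{n>0\}=\Omega$, up to a null set.

**Step 4: the potential.** By Proposition 6, $a_j=v_jA_j$ is bounded in $L^2$. We may assume $a_j\rightharpoonup a$. In the sense of functional calculus,
$$\Xi_j:=A_j\Psi_j=-\hbar^2\Delta\Psi_j+2\Psi_j\log\Psi_j .$$
The last term converges in operator norm, and is bounded in Hilbert–Schmidt norm by (14). Thus
$$\Xi_j\rightharpoonup\Xi:=-\hbar^2\Delta\Psi+2\Psi\log\Psi\quad\text{in }L^2(\mathbb T\times\mathbb T).$$
In the identity $a_j(x)\Psi_j(x,y)=v_j(x)\Xi_j(x,y)$, each side is the product of a weakly and a strongly convergent sequence in $L^2$. Hence $a\Psi=v\Xi$.

Set $A=a/v$ on $\Omega$. Then $A\in L^2(\Omega,n\,dx)$ and $A\Psi=\Xi$ on $\Omega\times\mathbb T$. By Step 3, $L^2(\Omega)$ has an orthonormal basis with $\Psi e_k=e^{-\varepsilon_k/2}e_k$. Each $e_k$ lies in $H^2$, because $\Delta\Psi$ is bounded. Applying $A\Psi=\Xi$ to $e_k$ gives $(-\hbar^2\Delta-A)e_k=\varepsilon_ke_k$ on $\Omega$. Thus $n$ is representable.

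**Step 5: the flux.** Consider (2) for $n_j$. The factor $v_j\mu_j$ converges weakly in $L^2$ to $a+v(V+\kappa U[n])$, which equals $v\mu$ on $\Omega$. By Step 1, the other factor converges strongly in $L^2$, and its limit vanishes a.e. off $\Omega$. Hence $J[n_j]\to J[n]$. The bound on $D(n)$ follows from its definition as a supremum. ∎

A diagonal argument shows that $\sqrt{\rho[n]}$ and $J[n]$ depend continuously on $n$ in the weak closure of each set $\{n\text{ tame}:X(n)\le M\}$. This gives the measurability in time of the quantities used below.

## 7. Construction of solutions

### One step of the scheme

We use the minimizing movement scheme of [JKO]. Given a probability measure $\nu$ and $\tau>0$, let $\nu_\tau$ minimize
$$n\mapsto\mathcal E(n)+\frac1{2\tau}W_2^2(n,\nu).$$
Equivalently, $\nu_\tau=n_\rho$, where $\rho$ minimizes $E(\sigma)+W_2^2(n_\sigma,\nu)/2\tau$ over states. This minimizer exists by Lemma 1 and is unique by strict convexity.

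**Lemma 8.** The density $\nu_\tau$ is tame, and $x\mapsto x+\tau\nabla\mu(x)$ transports it optimally to $\nu$. Moreover,
$$
W_2^2(\nu_\tau,\nu)=\tau^2D(\nu_\tau),\qquad\tau\int\nabla\nu_\tau\cdot\nabla\mu\le\mathcal H(\nu)-\mathcal H(\nu_\tau).\tag{15}
$$

*Proof.* Let $\mathcal L\subset C(\mathbb T)$ be the compact convex set of $\sqrt d$-Lipschitz functions of mean zero. Put $\varphi^c(y)=\min_x\big(\frac12\operatorname{dist}(x,y)^2-\varphi(x)\big)$ and
$$L(\sigma,\varphi)=E(\sigma)+\frac1\tau\Big(\int\varphi\,n_\sigma+\int\varphi^c\,d\nu\Big).$$
By Kantorovich duality, $\rho$ minimizes $\max_{\varphi\in\mathcal L}L(\cdot,\varphi)$. The function $L$ is convex in $\sigma$, and concave and continuous in $\varphi$. Ky Fan's minimax theorem [F] gives $\max_\varphi\inf_\sigma L=\inf_\sigma\max_\varphi L$. So there is a saddle point $(\rho,\varphi)$.

First, $\rho$ minimizes $E$ with $V$ replaced by $V+\varphi/\tau$. By (5), $\rho=\rho_A$ with
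$$A=-V-\kappa U[n_\rho]-\varphi/\tau+\text{const}.$$
We choose the constant so that $Z_A=1$. Then $\mu=\text{const}-\varphi/\tau$ is Lipschitz, so $\nu_\tau$ is tame.

Second, $\varphi$ is a Kantorovich potential from $\nu_\tau$ to $\nu$. Since $\nu_\tau$ is absolutely continuous, the optimal map is $x-\nabla\varphi(x)$, and it moves $x$ by the distance $|\nabla\varphi(x)|$. This gives the identity in (15).

The inequality in (15) is the flow interchange estimate. It is the above-tangent inequality for the displacement convex functional $\mathcal H$ [V, Ch. 23]: if $x+\xi(x)$ is the optimal map from $n$ to $\nu$ and $I(n)<\infty$, then $\mathcal H(\nu)\ge\mathcal H(n)+\int\nabla n\cdot\xi$. ∎

We also need De Giorgi's variational interpolation [AGS, Lemma 3.1.2 and Theorem 3.1.4]. It states that $W_2(\nu_r,\nu)$ is nondecreasing in $r$, that $\mathcal E(\nu_r)$ is nonincreasing in $r$, and that
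$$\mathcal E(\nu_\tau)+\frac{W_2^2(\nu_\tau,\nu)}{2\tau}+\int_0^\tau\frac{W_2^2(\nu_r,\nu)}{2r^2}\,dr\le\mathcal E(\nu).$$
By (15), this becomes
$$
\mathcal E(\nu_\tau)+\frac\tau2D(\nu_\tau)+\frac12\int_0^\tau D(\nu_r)\,dr\le\mathcal E(\nu).\tag{16}
$$

### Discrete estimates

Let $\tau\le1$, $n^0=n^{\rm in}$, $n^k=(n^{k-1})_\tau$ and $g_k=\mathcal E(n^k)-\mathcal E_\infty$. For $t=(k-1)\tau+r$ with $0<r\le\tau$, define
$$\bar n_\tau(t)=n^k,\qquad\tilde n_\tau(t)=(n^{k-1})_r .$$
Set $\bar n_\tau(t)=n^{\rm in}$ for $t\le0$.

Combining (16), the monotonicity of $\mathcal E(\nu_r)$, Proposition 5 and (12) gives
$$
(1+\lambda\tau)g_k\le g_{k-1},\qquad g_k+c\tau g_k^3\le g_{k-1}.\tag{17}
$$

In the first step, use the competitor $m=e^{s\Delta}n^{\rm in}$ with $s=\sqrt\tau$. It satisfies $W_2^2(m,n^{\rm in})\le2ds$ and $I(m)\le d/(2s)$. Lemma 1, applied to the pure state $|\sqrt m\rangle\langle\sqrt m|$, gives $\mathcal E(m)\le C/s$. Therefore
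$$g_1\le C\tau^{-1/2},\qquad W_2(n^1,n^{\rm in})\le C\tau^{1/4}.$$
If $cM^2\ge1$, the sequence $b_k=M(k\tau)^{-1/2}$ satisfies $b_k+c\tau b_k^3\ge b_{k-1}$ for $k\ge2$. Induction in (17) now gives
$$
g_k\le C(k\tau)^{-1/2},\qquad k\ge1.\tag{18}
$$

By (15), (16) and Cauchy–Schwarz,
$$
W_2^2(n^l,n^k)\le2(l-k)\tau\,g_k,\qquad l>k.\tag{19}
$$
For $k<l\le2k$, (18) and (19) give $W_2(n^l,n^k)\le C((l-k)\tau)^{1/4}$. Summing over dyadic blocks, and using the bound on the first step, extends this to all $l>k\ge0$.

The space of probability measures on $\mathbb T$ is compact in $W_2$. By Arzelà–Ascoli, along a sequence $\tau\to0$,
$$\bar n_\tau(t)\to n(t)\quad\text{and}\quad\tilde n_\tau(t)\to n(t)\qquad\text{in }W_2\text{ for every }t>0.$$
The limit is $\frac14$-Hölder on $[0,\infty)$, with $n(0)=n^{\rm in}$. By (16) and (18), for $\delta\ge2\tau$,
$$
\int_\delta^\infty\big(D(\bar n_\tau)+D(\tilde n_\tau)\big)\,dt\le C\delta^{-1/2}.\tag{20}
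$$
If $g_0<\infty$, the integral over $(0,\infty)$ is at most $2g_0$.

### Proof of Theorem A

**(a)** By (20) and Fatou's lemma, $\liminf_\tau D(\bar n_\tau(t))$ is locally integrable on $(0,\infty)$. At every time where it is finite, apply Propositions 6 and 7 along a subsequence realizing it. This gives (a).

**(b)** Let $\zeta$ be smooth on $[0,T]\times\mathbb T$ with $\zeta(T)=0$. Assume that $\zeta$ vanishes near $t=0$, or that $g_0<\infty$. Put $\ell_\tau(t)=\langle J[\bar n_\tau(t)],\nabla\zeta(t)\rangle$. Taylor expansion along the transport map of Lemma 8 gives
$$
\Big|\int\zeta(t)\,\frac{\bar n_\tau(t)-\bar n_\tau(t-\tau)}\tau+\ell_\tau(t)\Big|\le\frac\tau2\|\nabla^2\zeta\|_\infty D(\bar n_\tau(t)).
$$
Integrating over the time support of $\zeta$, we get, as $\tau\to0$,
$$
\int\zeta(0)\,dn^{\rm in}+\int_0^T\!\!\int\bar n_\tau\,\partial_t\zeta=\int_0^T\ell_\tau\,dt+o(1).\tag{21}
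$$

Now let $\zeta$ vanish for $t\le\delta$, and put $\ell(t)=\langle J[n(t)],\nabla\zeta(t)\rangle$. For each $M$, Proposition 7 shows that
$$(\ell_\tau-\ell)\,\mathbf 1_{\{D(\bar n_\tau)\le M\}}\to0\quad\text{for a.e. }t.$$
By (20), the set $\{t>\delta:D(\bar n_\tau)>M\}$ has measure at most $C_\delta/M$. Thus $\ell_\tau\to\ell$ in measure. Since $|\ell_\tau|^2\le\|\nabla\zeta\|_\infty^2D(\bar n_\tau)$, the sequence is bounded in $L^2(\delta,T)$. It therefore converges in $L^1$, and (21) gives (b).

**(c)** The first assertion follows from (18) and lower semicontinuity. Summing (16) gives
$$
\mathcal E(\bar n_\tau(t))+\frac12\int_{s+\tau}^t\big(D(\bar n_\tau)+D(\tilde n_\tau)\big)\le\mathcal E(\bar n_\tau(s))\qquad(t>s+\tau).
$$
For $s=0$, the right side is $\mathcal E(n^{\rm in})$. For a.e. $s>0$, there is a subsequence along which $D(\bar n_\tau(s))$ is bounded. Along it, the right side tends to $\mathcal E(n(s))$ by Proposition 7. On the left side, use the lower semicontinuity of $\mathcal E$, Fatou's lemma, and Proposition 7 for both interpolants.

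**(d)** By (12) and (15),
$$c\tau X(n^k)^2\le\mathcal H(n^{k-1})-\mathcal H(n^k)+C\tau.$$
Sum in $k$ and use $\mathcal H\ge0$. Then pass to the limit by Fatou's lemma and Proposition 7. ∎

### Proof of Theorem B(b) and (c)

The first inequality in (b) is (5). For the second, iterate the first inequality of (17) and use lower semicontinuity. Starting the iteration at $k=\lceil1/\tau\rceil$ and using (18) gives the bound $Ce^{-\lambda t}$ for $t\ge1$.

If $V$ is constant, the potential $A$ of a tame density is Lipschitz. By (9),
$$\int\nabla n\cdot\nabla\mu\ge I(n)+\kappa\|n-1\|_2^2\ge8\pi^2\mathcal H(n).$$
So (15) gives $(1+8\pi^2\tau)\mathcal H(n^k)\le\mathcal H(n^{k-1})$. Iterating and passing to the limit proves (c). ∎

## 8. The classical limit: proof of Theorem C

In this section, constants may depend on $d,\kappa,V,n^{\rm in},T$, but not on $\hbar$ or $\tau$.

**Uniform bounds.** Lemma 2 gives $g_0\le C$. Hence $\int_0^\infty D(\bar n_\tau)\,dt\le C$. By (19), the curves $n^\hbar$ are uniformly $\frac12$-Hölder in $W_2$.

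Since $V$ is Lipschitz, so is the potential $A$ of any tame density. By (9),
$$
I(n)+\kappa\|n-1\|_2^2\le\int\nabla n\cdot\nabla(\mu-V)\le\tfrac12I(n)+D(n)+\|\nabla V\|_\infty^2 .\tag{22}
$$
Consequently
$$
\int_0^T\big(I(m)+\kappa\|m\|_2^2\big)\,dt\le C\tag{23}
$$
holds for $m=\bar n_\tau$. By lower semicontinuity, it also holds for $m=n^\hbar$.

**Compactness.** Suppose that curves $m_j$ satisfy (23) and converge weakly at each time to $m$. Mollification in $x$ at scale $\delta$ changes $m_j(t)$ by at most $C\delta\sqrt{I(m_j(t))}$ in $L^1$. It changes $\nabla U[m_j(t)]$ by at most $C\delta\|m_j(t)\|_2$ in $L^2$. The mollified sequences converge by dominated convergence.

It follows that $m_j\to m$ in $L^1_{t,x}$. If $\kappa>0$, then also $m_j\rightharpoonup m$ and $\nabla U[m_j]\to\nabla U[m]$ in $L^2_{t,x}$. So for smooth $\zeta$ with $\zeta(T)=0$, the residual of the classical equation,
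$$
R(m,\zeta)=\int\zeta(0)\,n^{\rm in}+\int_0^T\!\!\int m\,\big(\partial_t\zeta+\Delta\zeta-\nabla(V+\kappa U[m])\cdot\nabla\zeta\big),
$$
satisfies $R(m_j,\zeta)\to R(m,\zeta)$.

**The residual is of order $\hbar$.** Let $A_\tau$ be the potential of $\bar n_\tau$. By (21),
$$R(\bar n_\tau,\zeta)=\int_0^T\!\!\int(\bar n_\tau\nabla A_\tau-\nabla\bar n_\tau)\cdot\nabla\zeta+o(1).$$
Apply (10) and let $\tau\to0$:
$$
|R(n^\hbar,\zeta)|\le\hbar\,\limsup_\tau\int_0^T\|\nabla^2\zeta\|_{L^2(\bar n_\tau)}\|\nabla A_\tau\|_{L^2(\bar n_\tau)}\,dt .\tag{24}
$$
For tame $n$,
$$\|\nabla A\|_{L^2(n)}\le\sqrt{D(n)}+\|\nabla V\|_\infty+\kappa\|\nabla U[n]\|_{L^2(n)} .$$
If $\kappa>0$, then $d\le3$, and (22) gives
$$\|\nabla U[n]\|_{L^2(n)}^2\le\|n\|_2\|\nabla U[n]\|_4^2\le C\|n\|_2^3\le C(1+D(n))^{3/2}.$$
In all cases $\|\nabla A\|_{L^2(n)}\le C(1+D(n))$. Hence
$$|R(n^\hbar,\zeta)|\le C\hbar\|\nabla^2\zeta\|_\infty .$$

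By Arzelà–Ascoli, a subsequence of $n^\hbar$ converges in $W_2$ at every time. By the compactness argument above, it converges in $L^1_{t,x}$, and its limit $n$ satisfies $R(n,\zeta)=0$ for all $\zeta$. This proves the first assertion.

**The rate for $\kappa=0$.** In this case $\int_0^T\|\nabla A_\tau\|^2_{L^2(\bar n_\tau)}\,dt\le C$. The Gagliardo–Nirenberg inequality gives $\int m^{1+2/d}\le C(1+I(m))$ for probability densities $m$. By (23), $\bar n_\tau$, $n^\hbar$ and $n$ are therefore bounded in $L^{1+2/d}_{t,x}$.

Hölder's inequality in (24), together with $R(n,\zeta)=0$, yields
$$
\Big|\int_0^T\!\!\int(n^\hbar-n)(\partial_t\zeta+\Delta\zeta-\nabla V\cdot\nabla\zeta)\Big|\le C\hbar\,\|\nabla^2\zeta\|_{L^{d+2}_{t,x}} .
$$
By density, this holds for all $\zeta\in W^{2,1}_{d+2}$ with $\zeta(T)=0$.

Since $\nabla V$ is bounded, parabolic $L^p$ theory [LSU, Ch. IV, §9] applies. For each $f\in L^{d+2}_{t,x}$, it provides such a $\zeta$ with
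$$\partial_t\zeta+\Delta\zeta-\nabla V\cdot\nabla\zeta=f,\qquad\|\nabla^2\zeta\|_{L^{d+2}_{t,x}}\le C\|f\|_{L^{d+2}_{t,x}} .$$
Duality gives $\|n^\hbar-n\|_{L^{(d+2)/(d+1)}_{t,x}}\le C\hbar$ for every $\hbar\in(0,1]$. In particular, the limit is unique. ∎
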